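\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Truncated $L$-values]{Truncated $L$-values of motives of rank four and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
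\maketitle

\section{Introduction}

In \cite{Br}, Brown attached a multiple $L$-function to any list of motives by iterating the Mellin transforms which represent their completed $L$-functions. He asked whether its totally critical values are periods. They are built from traces of Frobenius alone, and would give formulae for periods of mixed motives on which the conjectures of Deligne and Beilinson are silent. All the evidence in \cite{Br} comes from integrals on modular curves, and so from motives of rank at most two. Whether anything of the kind survives in higher rank is left open there. We show that it does in rank four.

Let $\theta_M$ be the inverse Mellin transform of the completed $L$-function of a motive $M$ over $\Q$. Define the \emph{truncated $L$-function}
$$R(M;s,x)=\int_x^\infty \theta_M(t)\,t^s\,\frac{dt}{t}\ ,\qquad x>0\ .$$
A totally critical double $L$-value is a critical value of this function for a direct sum of two motives (\S\ref{sectDouble}). Thus double modular values correspond to motives of rank four which split into two pieces of rank two. Our main result is that the splitting is not needed. Let $\PP$ be the ring of periods of Kontsevich and Zagier \cite{KZ}, with $\pi$ inverted.

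\begin{thm}\label{thmMain}
Let $M$ be one of the following motives of rank four, and let $n$ be a critical integer for $M$:
\begin{enumerate}
\item $M=M_f\otimes M_g$, where $f,g$ are cuspidal newforms of weights $k>l\geq2$, of any levels and characters. Here $l\leq n\leq k-1$.
\item $M$ is the restriction of scalars to $\Q$ of the motive of a cuspidal Hilbert newform of parallel weight $k\geq 2$ over a real quadratic field. Here $1\leq n\leq k-1$.
\end{enumerate}
Then $R(M;n,x)\in\PP$ for every positive rational number $x$.
\end{thm}

For instance, let $\sum a_mm^{-s}$ be the $L$-function of any elliptic curve over a real quadratic field, which is modular by \cite{FLS}. Let $\tau_{12}(m),\tau_{16}(m)$ be the coefficients of the normalised cusp forms of level one and weights $12,16$. Then the Bessel series
$$\sum_{m\geq1}\frac{a_m}{\sqrt m}\,K_1(4\pi\sqrt{mx})\qquad\hbox{and}\qquad
\sum_{d,m\geq1}\frac{d^{14}\,\tau_{12}(m)\tau_{16}(m)}{m^6}\,K_{12}(4\pi d\sqrt{mx})$$
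lie in $\PP$ for all rational $x>0$.

Part (2) is the easier one: the truncation takes place along a Hirzebruch--Zagier curve. The same argument answers Brown's question for a family of even Galois representations (corollary \ref{corHecke}). In part (1) there is no such curve, and $R(M;n,x)$ is the Petersson product of a cusp form with a mixed mock modular form. We cancel the non-holomorphic part of the latter against those of other mock modular forms, attached to real quadratic fields which do not appear in the statement. Their Petersson products are integrals on Hilbert modular surfaces.

For motives of rank four which do not come from $\mathrm{GL}_2$ we obtain a result on the theta function itself. It is an analogue of the formula of Chowla and Selberg.

\begin{thm}\label{thmSiegel}
Let $F$ be a Siegel cusp form of degree two, scalar weight $k\geq2$ and any level, which generates an irreducible automorphic representation. Let $L^S(F;s)$ be its spinor $L$-function without the Euler factors in a sufficiently large finite set $S$. Then the inverse Mellin transform of $\Gamma_\C(s)\Gamma_\C(s-k+2)L^S(F;s)$ takes values in $\PP$ at all positive rational numbers.
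\end{thm}

The case $k=2$ says that $\sum a_mK_0(4\pi\sqrt{mx})\in\PP$, where the $a_m$ come from the point counts, away from $S$, of a modular curve of genus two such as those of \cite{BPP}.

We do not settle Brown's question in general. In particular it remains open for values of length $\geq2$ in which one of the motives is itself simple of rank greater than two.

\section{Truncated Mellin transforms}

\subsection{Conventions}
Motives only enter through their $L$-functions. We write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$. The completed $L$-function $L^*(M;s)=L_\infty(M;s)\sum a_mm^{-s}$ contains no conductor factor. Its inverse Mellin transform $\theta_M$ is taken along a line far to the right, so that
\begin{equation}\label{RMellin}
R(M;s,x)=\frac1{2\pi i}\int_{\re z\gg0}L^*(M;s+z)\,x^{-z}\,\frac{dz}{z}\ .
\end{equation}
In our three examples $L_\infty(M;s)=\Gamma_\C(s)\Gamma_\C(s-\nu)$, with $\nu=l-1$, $0$ and $k-2$ respectively. Then
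$$\theta_M(t)=2\sum_{m\geq1}a_m\frac{K_\nu(4\pi\sqrt{mt})}{(mt)^{\nu/2}}\ ,\qquad
R(M;\nu+1,x)=\frac1\pi\sum_{m\geq1}a_m\Big(\frac xm\Big)^{\frac{\nu+1}2}K_{\nu+1}(4\pi\sqrt{mx})\ .$$

The symbol $\doteq$ denotes equality up to a factor in $\Qb^\times\pi^\Z$. A \emph{test function} on a finite-dimensional $\Q$-vector space is a $\Qb$-valued function which is supported on a lattice and periodic under a sublattice.

All modular forms are for congruence subgroups. A form is \emph{algebraic} if its Fourier coefficients are. Algebraic forms span the space of all forms and are preserved by rational transformations. We use several times that if a series with algebraic coefficients is a complex linear combination of other such series, then it is also a $\Qb$-linear combination of them.

The Petersson product is linear in the first variable, and is divided by the index of the group. For two algebraic elliptic cusp forms of integral weight $\geq2$ it lies in $\PP$, since up to $\doteq$ it is the integral of $\omega_1\wedge\overline{\omega}_2$ over a Kuga--Sato variety, for algebraic differential forms $\omega_1,\omega_2$.

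\subsection{Relation to double $L$-values}\label{sectDouble}
Let $M_1,M_2$ have conductors $N_1,N_2$. Suppose that the functions $\Lambda(M_i;s)=N_i^{s/2}L^*(M_i;s)$ are entire, decay rapidly in vertical strips, and satisfy $\Lambda(M_i;s)=\varepsilon_i\Lambda(M_i^\vee;1-s)$ with $\varepsilon_i$ algebraic. Let $\theta_i$ be their inverse Mellin transforms. The double $L$-value of \cite{Br} is
\begin{align*}
\Lambda(\theta_1,\theta_2;n_1,n_2)&=\int_{0<t_1<t_2}\theta_1(t_1)\theta_2(t_2)\,t_1^{n_1}t_2^{n_2}\,\frac{dt_1}{t_1}\frac{dt_2}{t_2}\\
&=\frac1{2\pi i}\int_{\re z\gg0}\Lambda(M_1;n_1-z)\,\Lambda(M_2;n_2+z)\,\frac{dz}z\ .
\end{align*}
By the functional equation of $M_1$ and \eqref{RMellin},
\begin{equation}\label{doubleasR}
\Lambda(\theta_1,\theta_2;n_1,n_2)\ \doteq\ R\big(M;0,(N_1N_2)^{-1/2}\big)\ ,\qquad M=M_1^\vee(1-n_1)\oplus M_2(n_2)\ .
\end{equation}
The pair $(n_1,n_2)$ is totally critical if and only if $0$ is critical for $M$.

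\begin{example}
If $M=M_f$ has rank two, $R(M;n,x)$ is an Eichler integral from $ix$ to $i\infty$. It is a period when $n$ is critical and $ix$ is a CM point. Brown's theorem on double $\xi$-values is an Eisenstein version of this. If $M$ is a sum of two modular motives and $x$ is rational, one obtains the double integrals of Manin \cite{Ma}.
\end{example}

\subsection{Periods on real loci}\label{sectReal}
Let $\DD$ be the product of two upper half planes, or the Siegel upper half space of degree two. Its dimension is $d=2$ or $3$. Let $\Gamma$ be a torsion-free congruence subgroup of $\SL_2(K)$, for $K$ real quadratic, or of $\Sp_4(\Q)$. Then $X=\Gamma\backslash\DD$ is a variety over $\Qb$. Let $\mathcal L$ be the $\Qb$-span of $1,z_1,z_2,z_1z_2$ in the first case, and of $1$, $\det Z$ and the entries of $Z$ in the second. Semi-algebraic sets are always defined over $\Qb\cap\R$; see \cite{BCR}, chapter 9, for the facts we use about them.

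\begin{lem}\label{lemPeriod}
Let $F$ be an algebraic cusp form for $\Gamma$ of weight $k\geq d$, and let $p$ be a product of $k-d$ elements of $\mathcal L$. If $C\subset\DD$ is a lift of an open semi-algebraic $d$-simplex in $X(\C)$, then $\int_CF\,p\,dZ\in\PP$. If $k=d$, it is enough that $F$ be an algebraic modular form for which the integral converges absolutely.
\end{lem}

\begin{proof}
Let $\mathcal A\to X$ be the universal abelian surface, with complex coordinates $w_1,w_2$ on its fibres. On the fibre power $\mathcal A^{k-d}$, the form $F\,dZ$ times $k-d$ copies of $dw_1dw_2$ is a holomorphic form $\omega$ of top degree. By the $q$-expansion principle it is defined over $\Qb$, up to a power of $2\pi i$. This proves the last assertion. If $F$ is cuspidal, $\omega$ is square integrable and so extends to a smooth compactification. Its integral over any semi-algebraic chain therefore converges absolutely, and lies in $\PP$.

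The periods of $dw_1dw_2$ span $\mathcal L$. We can thus assume that $p(Z)$ is the period of the product of the forms $dw_1dw_2$ over a flat family of homology classes in the fibres above $C$. By Hardt's theorem, $\mathcal A^{k-d}$ is semi-algebraically trivial over each piece of a finite semi-algebraic partition of the simplex. Over each piece the family is therefore represented by a semi-algebraic chain. By Fubini's theorem, the sum of the integrals of $\omega$ over these chains is $\int_CFp\,dZ$.
\end{proof}

Let $\sigma$ be an antiholomorphic involution of $\DD$ which normalises $\Gamma$, and is the composition of $Z\mapsto-\overline Z$ with a rational transformation. It induces a real structure on $X$ over $\Qb\cap\R$. Since $\Gamma$ acts freely, the inverse image of $X(\R)$ in $\DD$ is the disjoint union of the connected sets $\DD^{\gamma\sigma}$, for $\gamma\in\Gamma$. Hence $\Gamma^\sigma\backslash\DD^\sigma$ is a connected component of $X(\R)$, where $\Gamma^\sigma$ is the centraliser of $\sigma$. In particular it is semi-algebraic, and is a finite union of open semi-algebraic simplices.

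\section{Example: Hilbert modular forms}\label{sectHilbert}

Let $K$ be a real quadratic field. Write $d^\times y=dy_1dy_2/y_1y_2$.

\begin{prop}\label{propHilbert}
Let $F$ be an algebraic Hilbert cusp form for $K$ of parallel weight $k\geq2$. Let $\epsilon>1$ be a totally positive unit such that $F(\epsilon z_1,\epsilon^{-1}z_2)=F(z_1,z_2)$. The following integrals lie in $\PP$:
\begin{align}
&\int_{\{y_1y_2>x\}/\epsilon^\Z}F(iy_1,iy_2)\,(y_1y_2)^n\,d^\times y&&\hbox{for }\ 1\leq n\leq k-1\ ,\ x\in\Q_{>0}\ ,\label{hyperbola}\\
&\int_{y_1>y_2>0}F(iy_1,iy_2)\,y_1^{n_1}y_2^{n_2}\,d^\times y&&\hbox{for }\ 1\leq n_1<n_2\leq k-1\ .\label{sector}
\end{align}
If $k=2$, \eqref{hyperbola} lies in $\PP$ for any algebraic modular form $F$ with no constant term at infinity.
\end{prop}

\begin{proof}
Let $\Gamma$ be a torsion-free principal congruence subgroup which fixes $F$, and let $\sigma(z)=-\overline z$. Then $\DD^\sigma$ is the quadrant $\{(iy_1,iy_2)\}$ and $\Gamma^\sigma$ is the group of diagonal matrices in $\Gamma$. We can assume that it acts through $\epsilon^\Z$. The quotient is a semi-algebraic cylinder $\mathcal C\subset X(\R)$.

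The hyperbola $y_1y_2=x$ and the ray $y_1=y_2$ lie on the complex curves
$$z_1z_2=-x\qquad\hbox{and}\qquad z_1=z_2\ .$$
Because $x$ is rational, their images in $X$ are Hirzebruch--Zagier curves \cite{HZ}, which are algebraic and defined over $\Qb$. They meet the totally real surface $\mathcal C$ in a semi-algebraic set of dimension at most one. Triangulate $\mathcal C$ compatibly with this set.

Each open $2$-simplex lies on one side of the hyperbola, so \eqref{hyperbola} is a finite sum of integrals as in lemma \ref{lemPeriod}. Each also has a unique lift to the sector $1<y_1/y_2<\epsilon^2$. The integral over this sector of the integrand of \eqref{sector} is therefore in $\PP$. The domain $y_1>y_2$ is the union of the translates of the sector by $\epsilon^j$, $j\geq0$, and summing over them multiplies the integral by $(1-\epsilon^{n_1-n_2})^{-1}$.
\end{proof}

The sectors above are examples of Horozov's `diangles', over which he showed that cusp forms of weight two integrate to periods \cite{Ho}. We only need \eqref{sector} as an input to \S\ref{sectRS}.

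\begin{proof}[Proof of theorem \ref{thmMain} (2)]
The newform consists of algebraic cusp forms $F_j$, one for each narrow ideal class, and by \cite{Sh3}, \S2, there are positive rationals $c_j$ such that
$$L^*(M;s)=\sum_jc_j^{\,s-k/2}\int_{\R_{>0}^2/\mathcal O_{K,+}^\times}F_j(iy_1,iy_2)\,(y_1y_2)^s\,d^\times y\ .$$
One obtains $R(M;n,x)$ by putting $s=n$ and restricting to $c_jy_1y_2>x$. Apply \eqref{hyperbola}.
\end{proof}

\begin{cor}\label{corHecke}
Let $\chi_1,\chi_2$ be primitive ray class characters of $K$, odd at both real places, whose conductors are non-trivial and have the same norm. Let $\theta_1,\theta_2$ be their theta functions. Then the totally critical value $\Lambda(\theta_1,\theta_2;1,1)$ lies in $\PP$.
\end{cor}

\begin{proof}
The gamma factor of $\chi_i$ is $\Gamma_\R(s+1)^2$, and $N_1=N_2$. By \eqref{doubleasR} and the duplication formula, the double value is, up to $\doteq$, the value at $s=1$ of
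$$\Gamma_\C(s)^2\,L(\chi_2;s)\,L(\overline\chi_1;s-1)$$
truncated at $x=1/N_1$. This is the completed $L$-function of a Hilbert Eisenstein series of weight two. Its components have no constant term at infinity, since $\chi_2$ has non-trivial conductor (\cite{DDP}, proposition 2.1). The previous proof applies.
\end{proof}

\section{Truncated theta series}\label{sectTheta}

We now prepare for the proof of theorem \ref{thmMain} (1). The functions in this section are completed indefinite theta series in the sense of Zwegers \cite{Zw}. For their description as integrals along geodesics see \cite{FK}, for the real quadratic case see \cite{CL}, and for the link with truncated Eisenstein series see \cite{ES}. We need their expansions in all weights, with control of the field of coefficients, so we derive them here.

Write $q^\mu=e^{2\pi i\mu\tau}$, $y=\mathrm{Im}\,\tau$ and $Y=4\pi y$. The raising operator in weight $w$ is $\delta=\frac1{2\pi i}\frac\partial{\partial\tau}-\frac wY$. It satisfies the Leibniz rule, and
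\begin{equation}\label{delta}
\delta\big(G(Y)q^\mu\big)=\big(\mu G-G'-wY^{-1}G\big)q^\mu\ .
\end{equation}

\subsection{Unary series}
Let $a,b$ be real variables, and consider the commuting operators
$$A=a-\frac1{2Y}\frac\partial{\partial a}\ ,\qquad B=b+\frac1{2Y}\frac\partial{\partial b}\ .$$
For $i\geq0$ and $j\geq1$ define
$$H_i(a)=A^i1\ ,\qquad w_j(b)=B^{j-1}\big(\sgn b-\erf(b\sqrt Y)\big)\ .$$
The second formula is meant for $b\neq0$. At $b=0$ we always take the mean of the two limits. Let $m,m'$ be positive rationals, and let $\varphi,\psi$ be test functions on $\sqrt{m'}\,\Q$ and $\sqrt m\,\Q$. Put
$$\vartheta_i(\varphi)=\sum_a\varphi(a)H_i(a)\,q^{a^2}\ ,\qquad W_j(\psi)=\sum_b\psi(b)w_j(b)\,q^{-b^2}\ .$$
Thus $\vartheta_0,\vartheta_1$ are the usual unary theta series of weights $\frac12,\frac32$, and $\vartheta_1$ is cuspidal. We give $\vartheta_i$ the weight $i+\frac12$. We give $W_j$ the weight $j-\frac12$, although it is not modular.

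\begin{lem}\label{lemUnary}
We have $\delta\vartheta_i=\vartheta_{i+2}$, $\ \delta W_j=-W_{j+2}$, and $|W_j|\ll Y^{-j/2}(1+Y^{1/2})$.
\end{lem}

\begin{proof}
The functions $I_j(z)=\frac2{\sqrt\pi}\int_z^\infty(z-v)^{j-1}e^{-v^2}dv$ satisfy $I_{j+1}=zI_j+\frac12I_j'$ and $I_{j+1}'=jI_j$. The first relation gives $w_j=Y^{(1-j)/2}I_j(z)$ for $z=b\sqrt Y>0$. By \eqref{delta},
$$\delta\big(w_jq^{-b^2}\big)=-Y^{-(j+1)/2}\big(zI_{j+1}+\tfrac j2I_j\big)q^{-b^2}=-w_{j+2}\,q^{-b^2}\ .$$
The case $b\leq0$ follows by parity and passage to the limit. The computation for $H_i$ is the same, using $\partial_aH_{i+1}=(i+1)H_i$. The bound follows from $|I_j(z)|\ll e^{-z^2}$ for $z\geq0$.
\end{proof}

\subsection{Binary series}
Let $U=\sqrt{m'}\,\Q\oplus\sqrt m\,\Q$. For $u=(a,b)$ set
$$u_1=a+b\ ,\quad u_2=a-b\ ,\quad Q(u)=u_1u_2\ ,\quad a_t=\frac{tu_1+t^{-1}u_2}2\ ,\quad b_t=\frac{tu_1-t^{-1}u_2}2\ .$$
For $r\geq1$ and a test function $\phi$ on $U$, consider the Siegel theta function
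\begin{align}
\Theta_r(\phi;t)&=2\sqrt{Y/\pi}\ \sum_u\phi(u)\,H_r(a_t)\,e^{-Yb_t^2}\,q^{Q(u)}\label{Theta1}\\
&=Y^{(1-r)/2}\sum_u\phi(u)\,G_r(a_t\sqrt Y)\,e^{2\pi iQ(u)\overline\tau}\ ,\label{Theta2}
\end{align}
where $G_r(z)=\frac2{\sqrt\pi}\big(-\frac12\frac d{dz}\big)^re^{-z^2}$. For $\gamma\in\SL_2(\Z)$ it satisfies $\Theta_r(\phi;t)|_r\gamma=\Theta_r(\phi^\gamma;t)$, where $\phi\mapsto\phi^\gamma$ is the Weil representation and does not depend on $t$ (\cite{Bo}, theorem 4.1). The Mellin transform of $G_r$ is
\begin{equation}\label{Gtilde}
\widetilde G_r(s)=2^{-r}\pi^{-1/2}\,(s-1)(s-2)\cdots(s-r)\,\Gamma\Big(\frac{s-r}2\Big)\ .
\end{equation}

Let $\alpha,\beta\geq0$ be integers, $r=\alpha+\beta+1$ and $\phi=\varphi\otimes\psi$. Define
$$\Psi=\Psi_{\alpha,\beta}(\phi)=\int_1^\infty\Theta_r(\phi;t)\,t^{\beta-\alpha}\,\frac{dt}t$$
in either of the following two cases:
\begin{itemize}
\item \emph{The split case:} $m'=m$.
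\item \emph{The real quadratic case:} $m'/m$ is not a square, $\varphi$ is odd, $\alpha\geq1$ and $\beta=0$.
\end{itemize}
In the second case $u\mapsto u_1/\sqrt{m'}$ identifies $U$ with $K=\Q(\sqrt{mm'})$, and $u_2/\sqrt{m'}$ is the conjugate of $u_1/\sqrt{m'}$. Define integers $c_i$ by
$$D=(A+B)^\alpha(A-B)^\beta=\sum_{i=0}^{r-1}c_iA^iB^{r-1-i}\ .$$

\begin{prop}\label{propExpansion}
The integral $\Psi$ converges and is modular of weight $r$. It equals
\begin{equation}\label{PsiExp}
\Psi=\Psi^++\sum_{i=0}^{r-1}c_i\,\vartheta_i(\varphi)\,W_{r-i}(\psi)\ ,
\end{equation}
where $\Psi^+$ is a series in non-negative powers of $q$ whose coefficients are polynomials in $Y^{-1}$ over $\Qb$ of degree less than $r$. It is bounded at every cusp, and decays exponentially in the real quadratic case.
\end{prop}

\begin{proof}
In the real quadratic case $\phi$ is invariant under a non-trivial group of totally positive units. Hence the sum of the absolute values of the terms of $\Theta_r$ is periodic in $\log t$, and the integral converges since $\alpha>0$. In the split case the terms with $u_1\neq0$ decay rapidly as $t\to\infty$. So does the sum $\Theta^0(t)$ of the terms with $u_1=0$, by Poisson summation in \eqref{Theta2}, because $\int_\R G_r=0$. Modularity follows from that of $\Theta_r$.

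We have $A+B=u_1-Y^{-1}\partial_{u_2}$ and $A-B=u_2-Y^{-1}\partial_{u_1}$. For any function $J$ it follows that
$$D\big(J(a_t,b_t)\big)=t^{\beta-\alpha}(DJ)(a_t,b_t)\ .$$
Since $t\partial_tb_t=a_t$ and $Be^{-Yb^2}=0$, we obtain
\begin{equation}\label{primitive}
t\frac\partial{\partial t}\,D\erf(b_t\sqrt Y)=2\sqrt{Y/\pi}\ H_r(a_t)\,e^{-Yb_t^2}\,t^{\beta-\alpha}\ .
\end{equation}

\emph{Terms with $u_1\neq0$.} Here $\erf(b_t\sqrt Y)\to\sgn u_1$ as $t\to\infty$. The integral of \eqref{primitive} against $dt/t$ from $1$ to $\infty$ is
$$(\sgn u_1-\sgn b)\,D1+Dw_1\ ,\qquad\hbox{where}\quad Dw_1=\sum_ic_iH_i(a)w_{r-i}(b)\ .$$
The term $Dw_1$ gives the sum in \eqref{PsiExp}. The other term is supported on $u_2/u_1\geq1$, where $Q(u)>0$, and we put it into $\Psi^+$. In the split case only finitely many $u$ contribute to a given power of $q$. In the real quadratic case $D1=u_1^\alpha$, and the $u$ with given $Q(u)$ form finitely many orbits under the units fixing $\phi$. The coefficient is then a finite sum of convergent geometric series, and is algebraic. There are no other terms in this case, since $\phi(0)=0$.

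\emph{Terms with $u_1=0$, in the split case.} Let $\kappa_0=2\sqrt{Y/\pi}\,H_r(0)$. For $\re s>1$,
$$\mathcal M(s):=\int_0^\infty\big(\Theta^0(t)-\phi(0)\kappa_0\big)\,t^{-s}\frac{dt}t
=Y^{(1-r-s)/2}\,\widetilde G_r(s)\sum_{a\neq0}\phi(a,-a)\frac{(\sgn a)^r}{|a|^s}\ .$$
By analytic continuation in $s$,
$$\int_1^\infty\Theta^0(t)\,t^{-s}\frac{dt}t=\mathcal M(s)-\int_0^1\big(\Theta^0(t)-\phi(0)\kappa_0\big)\,t^{-s}\frac{dt}t+\frac{\phi(0)\kappa_0}s\ .$$
Put $s=\alpha-\beta$. If $u_1=0\neq u_2$, then $\erf(b_t\sqrt Y)\to\sgn b$ as $t\to0$, so the integral of \eqref{primitive} from $0$ to $1$ is $-Dw_1$. At $u=0$, equation \eqref{primitive} reads $\kappa_0=(\alpha-\beta)(Dw_1)(0)$; and if $\alpha=\beta$, then $\kappa_0$ and $(Dw_1)(0)$ both vanish by parity. The last two terms above therefore add up to $\sum_{u_1=0}\phi(u)Dw_1$, which completes the sum in \eqref{PsiExp}.

It remains to check that $\mathcal M(\alpha-\beta)\in\Qb\,Y^{-\alpha}$. At $s=\alpha-\beta$ the integer $s-r$ is odd, so $\pi^{-1/2}\Gamma(\frac{s-r}2)$ is rational. The Dirichlet series is a combination of Hurwitz zeta functions. If $s\leq0$ its value is algebraic. At $s=1$ it has at most a simple pole with algebraic residue, which is cancelled by the factor $s-1$ in \eqref{Gtilde}. If $2\leq s\leq r-1$ it converges, and $\widetilde G_r(s)=0$.

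The behaviour at infinity can be read off from \eqref{PsiExp}. The same holds at the other cusps, since the Weil representation preserves the parity of $\phi$ in $a$.
\end{proof}

\subsection{Holomorphic projection}
Fix $k\geq3$. For a periodic function $G=\sum G_\mu(Y)q^\mu$, not necessarily modular, define the formal series
$$\pr(G)=\sum_{\mu>0}\Big(\frac{\mu^{k-1}}{(k-2)!}\int_0^\infty G_\mu(Y)\,e^{-\mu Y}Y^{k-2}\,dY\Big)q^\mu$$
whenever the integrals converge. If $G$ is modular of weight $k$ and $y^{k/2}|G|$ is bounded, then $\pr(G)$ is a cusp form, and $\langle\pr(G),f\rangle=\langle G,f\rangle$ for all cusp forms $f$ \cite{St}. This operator was applied to mock modular forms in \cite{IRR,Me}.

For a cusp form $h$ of weight $\lambda+\frac12$, with $\lambda\leq k-1$, set
$$[h,\psi]=\pr\big(h\,W_{k-\lambda}(\psi)\big)\ .$$

\begin{prop}\label{propProjection}
Let $g$ be an algebraic holomorphic modular form of weight $l=k-r\geq1$, which we assume to be cuspidal in the split case. Then $y^{k/2}|g\Psi|$ is bounded, and
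$$\pr(g\Psi)\ \equiv\ \sum_{\lambda=l}^{k-1}\ [h_\lambda,\psi]$$
modulo series with algebraic coefficients, where $h_\lambda$ is an algebraic cusp form of weight $\lambda+\frac12$. In the real quadratic case $h_l=0$, and $h_{l+1}$ is a positive rational multiple of $g\,\vartheta_1(\varphi)$.
\end{prop}

\begin{proof}
Boundedness follows from proposition \ref{propExpansion}. The series $\pr(g\Psi^+)$ has algebraic coefficients, since the powers $Y^{-j}$ which occur have $j\leq r-1\leq k-2$.

Let $h$ be a cusp form. If $\delta^ph\cdot W_j$ has total weight $w$, it is $\ll Y^{-w/2}(Y^{1/4}+Y^{-1/4})$ by lemma \ref{lemUnary}. For $w=k\geq3$ its projection is therefore defined. If $G$ is such a product with $w=k-2$, then by \eqref{delta} the integrand in $\pr(\delta G)$ is the derivative of $-G_\mu e^{-\mu Y}Y^{k-2}$, which vanishes at $0$ and $\infty$. So $\pr(\delta G)=0$. Since $\delta W_j=-W_{j+2}$, the Leibniz rule gives, in total weight $k$,
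\begin{equation}\label{parts}
\pr(\delta^ph\cdot W_j)=\pr(\delta^{p-1}h\cdot W_{j+2})=\ldots=[h,\psi]\ .
\end{equation}

Now write $i=2p+e$ with $e\in\{0,1\}$. The usual decomposition of a nearly holomorphic form (cf.\ \cite{Sh2}) is
$$g\,\vartheta_i=g\,\delta^p\vartheta_e=\sum_{\nu=0}^p\delta^{p-\nu}h_{i,\nu}\ ,$$
where $h_{i,\nu}$ is a rational multiple of the $\nu$th Rankin--Cohen bracket of $g$ and $\vartheta_e$. It is an algebraic cusp form of weight $l+e+2\nu+\frac12\leq k-\frac12$. Indeed, either $g$ is cuspidal, or $\varphi$ is odd and only $e=1$ occurs. Together with \eqref{PsiExp} and \eqref{parts} this proves the formula.

Comparing coefficients of $Y^{-p}$ gives $h_{i,0}=\frac{(e+1/2)_p}{(l+e+1/2)_p}\,g\vartheta_e$, where $(\,\cdot\,)_p$ is the rising factorial. In the real quadratic case $c_i=\binom\alpha i$, and so
$$h_{l+1}=\sum_{p\geq0}\binom\alpha{2p+1}\frac{(3/2)_p}{(l+3/2)_p}\ g\,\vartheta_1(\varphi)\ .$$
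The sum is positive because $\alpha\geq1$.
\end{proof}

\section{Example: Rankin--Selberg products}\label{sectRS}

For $\kappa\geq1$ and a test function $\Phi$ on $\Q^2$, let
$$E_\kappa(\Phi;s)=(2\pi i)^{-\kappa}\sum_{(c,d)\neq0}\frac{\Phi(c,d)\,y^s}{(c\tau+d)^\kappa\,|c\tau+d|^{2s}}\ .$$
Its value at $s=0$, defined by analytic continuation, is an algebraic holomorphic modular form, provided that $\Phi$ has mean value zero when $\kappa=2$. By an \emph{Eisenstein series} we mean such a form.

\subsection{The real quadratic case}

\begin{prop}\label{propLift}
Let $\Psi$ be as in the real quadratic case and $E$ an Eisenstein series of weight $\kappa$. Then $\langle E\Psi,f\rangle\in\PP$ for every algebraic cusp form $f$ of weight $k=\kappa+r$.
\end{prop}

\begin{proof}
Let $E=E_\kappa(\Phi;0)$, where after rescaling $\Phi$ is supported on $\Z^2$. Put $\Phi^\gamma(v)=\Phi(v\gamma^{-1})$, so that $E_\kappa(\Phi;s)|\gamma=E_\kappa(\Phi^\gamma;s)$. Choose an even lattice $U_0\subset U$ such that $\phi$ is a function on its discriminant group $U_0'/U_0$. Choose $N$ such that $\Phi$ has period $N$, and $\Gamma(N)$ fixes $f$ and acts trivially in the Weil representation of $U_0$. For $v\in(\Z/N)^2$ and $u\in U_0'/U_0$ set
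$$f_{v,u}=\sum_{\gamma\in\SL_2(\Z/N)}\overline{\Phi^\gamma(v)\,\phi^\gamma(u)}\ f|\gamma\ .$$
This is a vector-valued cusp form for the tensor product of the permutation representation on $(\Z/N)^2$ with the Weil representation of $U_0$. A Fourier transform in the second coordinate of $v$ identifies this product with the Weil representation of the lattice $U_0\oplus H(N)$ of signature $(2,2)$, where $H(N)$ is a rescaled hyperbolic plane.

We use the Doi--Naganuma lift in the form given by Borcherds (\cite{Bo}, theorem 14.3). It states that if $\overline{c(d,u)}$ is the coefficient of $q^{Q(u)}$ in $f_{(0,d),u}$, then
$$\sum_{d\geq1}\ \sum_{u\in U_0',\ u_1,u_2>0}d^{k-1}\,\overline{c(d,u)}\,e^{2\pi i\,d\,(u,Z)}$$
is a holomorphic modular form of weight $k$ for a congruence subgroup of the orthogonal group of $U_0\oplus H(N)$. Its constant terms at all cusps are linear in those of the $f_{v,u}$, and so vanish. The spin group is $\SL_2(K)$. After conjugating the coefficients, we conclude that
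$$F(z_1,z_2)=\sum_{d\geq1}\ \sum_{u_1,u_2>0}d^{k-1}c(d,u)\,e^{2\pi i\,d\,(u_1z_1+u_2z_2)/\sqrt{m'}}$$
is an algebraic Hilbert cusp form of parallel weight $k$.

We can assume that $\phi(-u)=(-1)^r\phi(u)$, since the other parity contributes nothing to $\Theta_r$. For $\re s$ large, unfolding the Eisenstein series and using \eqref{Theta2} shows that $(2\pi i)^\kappa\langle E_\kappa(\Phi;s)\Theta_r(\phi;t),f\rangle$ is a rational multiple of
$$\sum_{d\geq1}\ \sum_{u_1,u_2>0}\frac{c(d,u)}{d^{\kappa+2s}}\int_0^\infty Y^{\frac{1-r}2}G_r(a_t\sqrt Y)\,y^{k-2+s}\,dy
=\frac{2\,\widetilde G_r(\rho)}{(4\pi)^{k-1+s}}\sum_{d,u}\frac{d^{k-1}c(d,u)}{(d\,a_t)^\rho}\ ,$$
where $\rho=k+\kappa-1+2s$. On the other hand,
$$\int_0^\infty F(ivt,iv/t)\,v^\rho\,\frac{dv}v=\Gamma(\rho)\Big(\frac{\sqrt{m'}}{4\pi}\Big)^\rho\,\sum_{d,u}\frac{d^{k-1}c(d,u)}{(d\,a_t)^\rho}\ ,$$
and the left-hand side is entire. Continue to $s=0$, where $\rho-r=2\kappa-1$ and $\widetilde G_r(\rho)\in\Q^\times$. This gives
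$$\langle E\,\Theta_r(\phi;t),f\rangle\ \doteq\ \int_0^\infty F(ivt,iv/t)\,v^{k+\kappa-1}\,\frac{dv}v\ ,$$
with a constant independent of $t$. Multiply by $t^{-\alpha}$, where $\alpha=k-\kappa-1$, and integrate against $dt/t$ over $t>1$. In the variables $y_1=vt$, $y_2=v/t$, the result is
$$\langle E\Psi,f\rangle\ \doteq\ \int_{y_1>y_2>0}F(iy_1,iy_2)\,y_1^\kappa\,y_2^{k-1}\,d^\times y\ .$$
Since $1\leq\kappa<k-1$, this is of the form \eqref{sector}.
\end{proof}

\subsection{Forms of half-integral weight}
The next lemma says that the real quadratic case supplies enough non-holomorphic parts. Its proof follows the usual argument, by Rankin's method, for products of two Eisenstein series (see for example \cite{RX}).

\begin{lem}\label{lemSpan}
Fix $m\in\Q_{>0}$ and $\lambda\geq2$. Every algebraic cusp form of weight $\lambda+\frac12$ is a $\Qb$-linear combination of products $E\,\vartheta_1(\varphi)$, where $E$ is an Eisenstein series of weight $\lambda-1$, and $\varphi$ is an odd test function on $\sqrt{m'}\,\Q$ for some $m'$ such that $m'/m$ is not a square.
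\end{lem}

\begin{proof}
It suffices to show that the complex span $V$ of these products contains all cusp forms. It is stable under the metaplectic cover of $\SL_2(\Q)$, and in particular under averaging over any congruence subgroup. If the lemma is false, there is therefore a cusp form $h=\sum c(n)q^n\neq0$ orthogonal to $V$. The orthogonal complement of $V$ is stable under the same group. So after a substitution $\tau\mapsto N_0^2\tau$, we can assume that $h$ is on some $\Gamma_0(N)$ with a character $\chi$, and is an eigenform of $T(p^2)$ for all $p\nmid N$.

By a theorem of Vign\'eras \cite{Vi,Bru}, a non-zero form of half-integral weight $\geq\frac52$ has non-zero coefficients in infinitely many square classes. Choose an integer $m'$ with $c(m')\neq0$ such that $m'/m$ is not a square. Enlarge $N$ so that $4m'\mid N$, and put $\chi_{m'}=\chi\cdot\big(\frac{(-1)^\lambda m'}{\cdot}\big)$. By Shimura \cite{Sh1} (theorem 1.9 and the main theorem), there is a cuspidal newform $g_h$ of weight $2\lambda$ such that
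\begin{equation}\label{Shimura}
L(\chi_{m'}\xi;s-\lambda+1)\sum_{n\geq1}\frac{\xi(n)\,c(m'n^2)}{n^s}=c(m')\,L(g_h\otimes\xi;s)
\end{equation}
for every Dirichlet character $\xi$ modulo a multiple of $N$. The Euler factors at primes dividing the modulus are omitted.

Let $\xi$ be odd and $\vartheta=\sum_{n\geq1}\overline\xi(n)\,n\,q^{m'n^2}$. For a suitable level $N'$, put $\Phi(c,d)=\overline{\chi_{m'}\xi}(d)$ on $N'\Z\times\Z$, and $E=E_{\lambda-1}(\Phi;0)$. Then $E\vartheta$ has character $\chi$, and lies in $V$ if $\chi_{m'}\xi$ is non-trivial. By unfolding and analytic continuation, $\langle h,E\vartheta\rangle$ is a non-zero multiple of the value of \eqref{Shimura} at $s=2\lambda-2$.

If $\lambda\geq3$, the Euler product of $g_h\otimes\xi$ converges absolutely at this point, so the value is non-zero. If $\lambda=2$ it is the central point. By Rohrlich's theorem \cite{Ro}, the central value is non-zero for all but finitely many $\xi$ unramified outside $N\infty$. The omitted Euler factors do not vanish there, by Deligne's bound. In both cases some odd $\xi$ gives a contradiction.
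\end{proof}

\subsection{The split case}

\begin{thm}\label{thmSplit}
Let $f,g$ be algebraic cusp forms of weights $k>l\geq2$, and let $\Psi$ be as in the split case, of weight $r=k-l$. Then $\langle g\Psi,f\rangle\in\PP$.
\end{thm}

\begin{proof}
Call a formal $q$-series \emph{admissible} if it is the sum of a series with algebraic coefficients and a cusp form $G$ of weight $k$ such that $\langle G,f\rangle\in\PP$. Admissible series form a $\Qb$-vector space. If a cusp form $G'$ is admissible then $\langle G',f\rangle\in\PP$, because $G'-G$ is then an algebraic cusp form. It is therefore enough to show that $\pr(g\Psi)$ is admissible.

By proposition \ref{propProjection}, this follows if $[h,\psi]$ is admissible for every algebraic cusp form $h$ of weight $\lambda+\frac12$ with $2\leq\lambda\leq k-1$. We prove this by descending induction on $\lambda$, keeping $m$ and $\psi$ fixed.

By lemma \ref{lemSpan} we can assume that $h=E\,\vartheta_1(\varphi')$, where $E$ has weight $\lambda-1$, $\varphi'$ is odd on $\sqrt{m'}\,\Q$, and $m'/m$ is not a square. Then
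$$\Psi'=\Psi_{k-\lambda,\,0}(\varphi'\otimes\psi)$$
is in the real quadratic case, and $E\Psi'$ has weight $k$. The cusp form $\pr(E\Psi')$ is admissible by proposition \ref{propLift}. By proposition \ref{propProjection},
$$\pr(E\Psi')\ \equiv\ c\,[h,\psi]+\sum_{\lambda<\lambda'\leq k-1}[h_{\lambda'},\psi]$$
modulo series with algebraic coefficients, where $c\in\Q^\times$. The sum is empty if $\lambda=k-1$, and is admissible by induction otherwise. Hence $[h,\psi]$ is admissible.
\end{proof}

\subsection{Proof of theorem \ref{thmMain} (1)}
Let $r=k-l$ and $U=\Q^2$. The Fourier transform of $G_r$ is $2(\pi i\eta)^re^{-\pi^2\eta^2}$. Poisson summation over $u_2$ in \eqref{Theta2} gives
$$\Theta_r(\phi;t)=4\Big(\frac i{2y}\Big)^r\,t^{r+1}\sum_{c,d}\Phi(c,d)\,(c\overline\tau+d)^r\,e^{-\pi t^2|c\tau+d|^2/y}\ ,$$
where $\Phi$ is the partial Fourier transform of $\phi$, and can be any test function. The Mellin transform of $\Theta_r$ in $t$ is therefore a completed Eisenstein series of weight $r$. For algebraic cusp forms $f',g'$ of weights $k,l$, it follows that
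\begin{equation}\label{Zeta}
Z(s)=\int_0^\infty\big\langle g'\,\Theta_r(\phi;t),f'\big\rangle\,t^{2s+1-k-l}\,\frac{dt}t
\end{equation}
is the Rankin--Selberg integral of $\overline{f'}$, $g'$ and $E_r(\Phi;s-k+1)$. It unfolds to $\Gamma_\C(s)\Gamma_\C(s-l+1)$ times a Dirichlet series, indexed by positive rationals, with algebraic coefficients.

If $f$ and $g$ have coprime levels, $L^*(M;s)$ is a multiple of one such integral (\cite{Sh2}, \S2). In general, every local factor of $L(M;s)$ is a finite sum of local Rankin--Selberg integrals (\cite{Ja}, \S14). Hence $L^*(M;s)$ is a finite complex linear combination of functions $c^sZ(s)$ with $c\in\Q_{>0}$. All the Dirichlet series involved have algebraic coefficients, so the combination can be taken over $\Qb$.

By Mellin inversion, $R(M;n,x)$ is then a $\Qb$-linear combination of the integrals \eqref{Zeta} at $s=n$, restricted to $t>\sqrt m$, where $m=x/c$. Now $\Theta_r(\phi;t\sqrt m)=\Theta_r(\phi_m;t)$, where $\phi_m$ is the image of $\phi$ under $(u_1,u_2)\mapsto(\sqrt m\,u_1,u_2/\sqrt m)$. Since $m$ is rational, $\phi_m$ is a test function on $\sqrt m\,\Q\oplus\sqrt m\,\Q$, and hence a finite sum of products $\varphi\otimes\psi$. The exponent of $t$ is $\beta-\alpha$, where
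$$\alpha=k-1-n\ ,\qquad\beta=n-l\ .$$
These are non-negative precisely because $n$ is critical. So $R(M;n,x)$ is a $\Qb$-linear combination of numbers $\langle g'\,\Psi_{\alpha,\beta}(\varphi\otimes\psi),f'\rangle$ in the split case. They lie in $\PP$ by theorem \ref{thmSplit}. \qed

\section{Example: Siegel modular forms}

\subsection{Hyperbolic space as a real locus}
Let $K\subset\C$ be an imaginary quadratic field. The symplectic form $\re\det$ on $K^2$ gives an embedding $\SL_2(K)\subset\Sp_4(\Q)$. Fourier coefficients of Siegel modular forms are indexed by the rational quadratic forms on $K$, which we write as $T(w)=t_0|w|^2+\re(\eta w^2)$.

Multiplication by a purely imaginary element of $K$ is a similitude with negative multiplier, and defines an involution $\sigma$ as in \S\ref{sectReal}, with centraliser $\SL_2(K)$. Its fixed locus is hyperbolic space $\mathbb H_3=\{(z,v)\in\C\times\R_{>0}\}$, on which
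$$e^{2\pi i\,\mathrm{tr}(TZ)}=e^{-2\pi t_0v+2\pi i\re(\eta z)}\ .$$
In particular $v$ is the restriction of an element of $\mathcal L$. For a test function $\Phi$ on $K^2$, set
$$\Theta_\Phi(t)=\sum_{c,d\in K}\Phi(c,d)\,\exp\Big(-\pi t\ \frac{|cz+d|^2+|c|^2v^2}v\Big)\ .$$

\begin{lem}\label{lemSiegel}
If $x\in\Q_{>0}$, then $v^{-1}\Theta_\Phi(x)$ is the restriction to $\mathbb H_3$ of an algebraic holomorphic Siegel modular form of weight one.
\end{lem}

\begin{proof}
Poisson summation in $d$ gives
$$\Theta_\Phi(x)=\frac vx\sum_{c,d\in K}\widehat\Phi(c,d)\,e^{-\pi v(x|c|^2+|d|^2/x)+2\pi i\re(cdz)}$$
for a test function $\widehat\Phi$. The exponential is that of the quadratic form $T(w)=\frac1{2x}|xcw+\overline{d}\,\overline w|^2$. As $(c,d)$ runs over $K^2$, the map $w\mapsto xcw+\overline d\,\overline w$ runs over $\mathrm{End}_\Q(K)$. The sum is therefore a theta series of degree two of the rational binary form $|w|^2/2x$.
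\end{proof}

\subsection{Proof of theorem \ref{thmSiegel}}
For an algebraic Siegel cusp form $F'$ of weight $k$, a test function with $\Phi(0)=0$, and a small enough congruence subgroup $\Gamma_K\subset\SL_2(K)$, put
$$I(t)=\int_{\Gamma_K\backslash\mathbb H_3}F'\,\Theta_\Phi(t)\,v^{k-3}\,dv\,d^2z\ ,\qquad Z(s)=\int_0^\infty I(t)\,t^{s-k+2}\,\frac{dt}t\ .$$
This is Andrianov's integral \cite{An}. It unfolds to $\Gamma_\C(s)\Gamma_\C(s-k+2)$ times a Dirichlet series, indexed by positive rationals, with algebraic coefficients.

Take $K=\Q(\sqrt{-\det T})$, where $T$ indexes a non-zero Fourier coefficient of $F$. Then $F$ has a non-zero Bessel period for some Hecke character of $K$, which has finite order because the weight is scalar. Piatetski-Shapiro's adelic form of the integral \cite{PS} is a product of local integrals, equal to the spinor $L$-factors at all unramified places. At the remaining finite places the local integrals can be made non-zero constants: average the vector over a large compact subgroup of the Siegel unipotent radical against the character of $T$, and then take $\Phi$ supported near $(0,1)$. Splitting the adelic integral into ray classes, we find that $\Gamma_\C(s)\Gamma_\C(s-k+2)L^S(F;s)$ is a finite linear combination of functions $c^sZ(s)$ with $c\in\Q_{>0}$. As before, the coefficients can be taken in $\Qb$.

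It is therefore enough to show that $I(x)\in\PP$ for rational $x>0$. By lemma \ref{lemSiegel},
$$I(x)=\int_{\Gamma_K\backslash\mathbb H_3}F''\,v^{k-2}\,dv\,d^2z\ ,$$
where $F''$ is an algebraic cusp form of weight $k+1\geq3$. Let $\Gamma$ be a torsion-free congruence subgroup which fixes $F''$ and is normalised by $\sigma$. Up to a rational factor we can replace $\Gamma_K$ by $\Gamma^\sigma$. The domain is then semi-algebraic by \S\ref{sectReal}. Triangulate it, and apply lemma \ref{lemPeriod} with $p=v^{k-2}$. \qed

\section{Further comments}

\subsection{The underlying mixed motives}
The integrals \eqref{hyperbola} and \eqref{sector} are taken over chains in a Hilbert modular surface $X$ whose boundary lies on a union $T$ of Hirzebruch--Zagier curves. They are periods of the relative cohomology $H^2(X,T)$ with coefficients in a local system, which is an extension of a part of $H^2(X)$ by a quotient of $H^1(T)$. The modular forms on $T$ play the role of the secondary periods observed in \cite{Br}, \S6.2.

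For $M_f\otimes M_g$ the proof shows more than was stated. The truncated values are combinations of Petersson products of algebraic forms with translates of $f$, and of integrals \eqref{sector} of Doi--Naganuma lifts of those translates. The form $g$ only affects the algebraic coefficients and the choice of the lifts.

\subsection{Mock modular forms}
The proof of theorem \ref{thmSplit} applies to other completed mock modular forms with algebraic coefficients. For example, the completion of the generating series $\mathcal H$ of Hurwitz class numbers \cite{HZ} is $\widehat{\mathcal H}=\mathcal H-\frac14W_2(\mathbf 1_\Z)$. Hence $\langle h\widehat{\mathcal H},f\rangle\in\PP$ for all algebraic cusp forms $f$ of weight $k\geq4$ and $h$ of weight $k-\frac32$.

\subsection{Conclusion}
Truncating a Mellin transform at a rational point produces periods from the traces of Frobenius of simple motives of rank four, just as iterating it does for pairs of motives of rank two. It is natural to ask if theorem \ref{thmMain} holds for every pure motive of rank four on which complex conjugation has trace zero. Theorem \ref{thmSiegel} is some evidence for this, but we do not know how to treat the truncated values of a general Siegel modular form. The next case of Brown's question is the pair formed by $\mathrm{Sym}^2M_f$ and a Dirichlet character. It also has total rank four, but is not covered by our methods.

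\end{document}
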